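\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcounter{blist}
\newenvironment{blist}{\begin{list}{{\rm(\alph{blist})}}{
\usecounter{blist}\leftmargin2.5em\labelwidth2em\labelsep0.5em}}{\end{list}}
\newcounter{rlist}
\newenvironment{rlist}{\begin{list}{{\rm(\roman{rlist})}}{
\usecounter{rlist}\leftmargin2.5em\labelwidth2em\labelsep0.5em}}{\end{list}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}[theorem]{}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coH}{{\mathrm{co}H}}
\newcommand{\ev}{\mathrm{ev}}
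\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Flatness of Galois objects and Galois comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Chase and Sweedler, extended by Mesablishvili and Wisbauer
to all flat commutative bialgebras $H$, a commutative {\em Galois object}
is faithfully flat over the base ring $k$. Purity over $k$ is part of the
definition of these objects. We show that, for Noetherian $k$, flatness
follows from the Galois condition alone: any comodule algebra $A$ over a
flat bialgebra $H$ with bijective Galois map $A\ot_kA\to A\ot_kH$ is flat
over its coinvariants. No purity, commutativity, finiteness or antipode is
required, and the result extends to {\em Galois comodules} over corings.
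We also determine the Noetherian rings whose Galois extensions are all
faithfully flat.

For arbitrary $k$ and flat Hopf algebras with bijective antipode, a Galois
extension of any noncommutative ring is shown to be faithfully flat on both
sides as soon as it is pure on one side. Two examples show that, without
purity, flatness can fail over non-Noetherian commutative coinvariants and
over finite dimensional noncommutative ones.
\smallskip

Key Words: Galois objects, Hopf-Galois extensions, corings, flatness,
pure descent.

AMS classification: 16T05, 16T15, 13C11.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $H$ be a bialgebra over a commutative ring $k$ and let $A$ be an
$H$-comodule algebra whose Galois map $\gamma:A\ot_kA\to A\ot_kH$ is
bijective. If $A$ and $H$ are commutative and $A$ is faithful in the
categorical sense, which means that $k\to A$ is pure (see \ref{Gal-obj}),
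then $A$ is a {\em Galois object}. Chase and Sweedler
\cite[Theorem 12.5]{CS} proved that Galois objects are faithfully flat when
$H$ is a finitely generated projective Hopf algebra. The theory of Galois
functors of Mesablishvili and Wisbauer leads, in the concluding theorem of
\cite{MW}, to the same result for every flat commutative bialgebra. This is
the theorem we improve.

The categorical statements behind it were sharpened in \cite{MW2}, where a
descent hypothesis is still present. Commutativity of $A$ and $H$ can be
removed with the pure descent theorem of Caenepeel, De Groot and Vercruysse
\cite{CDV} (see \ref{pure-flat}). The flatness theorems known to us which
do not assume purity impose other restrictions: $H$ is finitely generated
and projective \cite{KT}, or co-Frobenius over a field (\cite{BDR},
\cite{SS}), or $A$ is a relative injective comodule (\cite{Sch},
\cite{SS}). For commutative algebras of finite type one can also argue
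geometrically, using quotients by flat equivalence relations (compare
\cite{Mu}) and Zariski's Main Theorem.

Our main result, Theorem \ref{main}, needs none of these conditions:
{\em if $k$ is Noetherian, $H$ is flat and $\gamma$ is bijective, then $A$
is flat over $A^\coH$, and every relative Hopf module is induced from its
coinvariants.} In particular, $A$ is faithfully flat over $k$ as soon as
$A^\coH=k$ and $\fm A\ne A$ for all maximal ideals $\fm$ of $k$.

The proof only uses that the coring $A\ot_kA$ is flat over $A$. In
Section 1 we collect what is needed about its comodules. In Section 2 it is
shown that, over a complete Noetherian local ring, a coinvariant idempotent
splits $A$ into a factor which is faithfully flat over a quotient of $k$
and a factor with zero closed fibre. From this the flatness theorem for
corings and Galois comodules is derived in Section 3.

In Section 4 we return to Galois objects. Besides the main theorem we prove
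that all Galois extensions of a Noetherian ring $k$ by flat bialgebras are
faithfully flat if and only if $k$ has depth at most one at each maximal
ideal (Theorem \ref{depth}). For Hopf algebras with bijective antipode we
then extend the theorem of \cite{MW}, over any base ring, to noncommutative
coinvariants and one-sided purity (Theorem \ref{one-sided}). The final
section gives two non-flat Hopf-Galois extensions. They show that in the
main result neither the Noetherian hypothesis nor the centrality of the
base can be omitted.

\section{Descent data and purity}

Throughout, $k$ is a commutative ring, $\ot$ stands for $\ot_k$, and $A$ is
an associative unital $k$-algebra. The category of right $A$-modules is
denoted by $\M_A$. The material of this section is known; for corings we
refer to \cite{BW}.

\begin{thm}\label{des}{\bf Descent data.} \em
A right comodule over the Sweedler coring $A\ot A$, or {\em descent datum},
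is a right $A$-module $M$ with a map $\rho:M\to M\ot A$,
$m\mapsto\sum m_0\ot m_1$, which is $A$-linear for the action on the last
factor and satisfies
$$\sum m_0m_1=m,\qquad \sum\rho(m_0)\ot m_1=\sum m_0\ot1\ot m_1 .$$
We write $\Des(A)$ for their category and put
$M^\co=\{m\in M\mid\rho(m)=m\ot1\}$. For any $k$-module $N$, the module
$N\ot A$ is a descent datum with $\rho(n\ot a)=n\ot1\ot a$. In particular,
we have the subalgebra
$$B=A^\co=\{b\in A\mid 1\ot b=b\ot1\}.$$
Applying the maps $x\ot y\mapsto xay$, $a\in A$, one sees that $B$ is
central in $A$. Moreover, $mb\ot a=m\ot ba$ in $M\ot A$ for $b\in B$. Hence
the elements of $B$ act as endomorphisms of any descent datum, $M^\co$ is a
$B$-module, and there is an $A$-linear map
$$\ev_M:M^\co\ot_BA\to M,\quad m\ot a\mapsto ma .$$
\end{thm}

\begin{thm}\label{condF}{\bf Flatness of the coring.} \em
We say that $A$ {\em satisfies} (F) if $A\ot A$ is flat as a left
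$A$-module, that is, if the functor $-\ot A$ is exact on $\M_A$. In this
case kernels and cokernels in $\Des(A)$ are formed in $\M_A$. Thus
$\Des(A)$ is abelian, the forgetful functor to $\M_A$ is exact and
faithful, and $(-)^\co$ is left exact.

Let $k'$ be a commutative $k$-algebra and $A'=k'\ot A$. Since
$X\ot_{k'}A'=X\ot A$ for $X\in\M_{A'}$, condition (F) passes to the
$k'$-algebra $A'$. Two cases will be used.
\begin{itemize}
\item If $k'=k/I$, then $\Des(A')$ is the full subcategory of $\Des(A)$
given by the objects annihilated by $I$.
\item If $k'$ is flat over $k$, then $(k'\ot M)^\co=k'\ot M^\co$ for
$M\in\Des(A)$. Hence $(A')^\co=k'\ot B$ and $\ev_{k'\ot M}=k'\ot\ev_M$.
\end{itemize}
\end{thm}

The map $k\to A$ is {\em pure} if $N\to N\ot A$, $n\mapsto n\ot1$, is
injective for all $k$-modules $N$. This holds when $A$ is faithfully flat.
The next result is the case $\Sigma=A$ of \cite[Theorem 2.7]{CDV}; for
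commutative $A$ it is the theorem of Joyal and Tierney (see \cite{Me}).

\begin{thm}\label{pure-des}{\bf Pure descent.}
If $k\to A$ is pure, then $-\ot A:\M_k\to\Des(A)$ is an equivalence with
inverse $(-)^\co$. In particular, $B=k$ and all $\ev_M$ are bijective.
\end{thm}

\begin{corollary}\label{pure-flat}
If $A$ satisfies {\rm(F)} and $k\to A$ is pure, then $A$ is faithfully flat
over $k$.
\end{corollary}
\begin{proof}
The functor $-\ot A:\M_k\to\M_A$ is an equivalence followed by the exact
and faithful functor $\Des(A)\to\M_A$.
\end{proof}

\section{Local base rings}

We now derive purity from condition (F), at the cost of passing to a direct
factor of $A$ and a quotient of $k$. For commutative $A$, the first lemma
follows from the known fact that flatness descends along injective maps
from an Artinian ring (compare \cite[Part II]{RG}). The general case is
settled by counting lengths in $\Des(A)$.

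\begin{lemma}\label{artin}
Let $(k,\fm)$ be an Artinian local ring. If $A$ satisfies {\rm(F)} and
$k\to A$ is injective, then $A$ is faithfully flat over $k$.
\end{lemma}
\begin{proof}
Since $\fm$ is nilpotent and $A\neq0$, the algebra $\bar A=A/\fm A$ is
non-zero, hence pure over the field $k/\fm$. By \ref{pure-des} and
\ref{condF}, $\bar A$ is a simple object of $\Des(A)$ and
$\bar A^\co=k/\fm$.

Write $\ell$ for the length of $k$-modules and $\lambda$ for the length of
objects of $\Des(A)$. Let $N$ be a $k$-module of finite length. Right
exactness of $-\ot A$ and induction on $\ell(N)$ show that
$$\lambda(N\ot A)\le\ell(N)$$
and that all composition factors of $N\ot A$ are isomorphic to $\bar A$.
Applying the left exact functor $(-)^\co$ to a composition series of $A$
gives $\ell(B)\le\lambda(A)$. As $k$ embeds in $B$, we get
$\ell(k)\le\lambda(A)$.

For any ideal $I$ of $k$, consider the exact sequence in $\Des(A)$
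$$0\to K\to I\ot A\to A\to (k/I)\ot A\to0 .$$
It yields
$$\lambda(K)=\lambda(I\ot A)+\lambda((k/I)\ot A)-\lambda(A)
\le\ell(I)+\ell(k/I)-\ell(k)=0 .$$
Thus $K=0$ and $A$ is flat. It is faithfully flat because $\bar A\ne0$.
\end{proof}

\begin{lemma}\label{idem}
Let $I$ be a finitely generated ideal of any commutative ring $k$ such that
$IA=I^2A$. Then $IA=eA$ for an idempotent $e\in B$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ generate $I$, and put $J=IA$ and
$J_s=x_1A+\dots+x_sA$, with $J_0=0$. These are two-sided ideals. We show by
descending induction on $s$ that there is some $u\in J$ with
$I(1-u)\subset J_s$. For $s=r$ take $u=0$.

Suppose that $u$ is given for some $s\ge1$. Since $x_s1_A\in J=JI$, we have
$$x_s(1-u)\in JI(1-u)\subset JJ_s\subset J_{s-1}+x_sJ .$$
So $x_s(1-u-v)\in J_{s-1}$ for some $v\in J$. As $x_s$ is central,
$$I(1-u)(1-u-v)\subset J_{s-1}+Ax_s(1-u-v)\subset J_{s-1},$$
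and $(1-u)(1-u-v)$ has the form $1-u'$ with $u'\in J$. This completes the
induction.

For $s=0$ we obtain $e\in J$ with $I(1-e)=0$. Then $(1-e)J=0$, whence
$e^2=e$ and $J=eA$. Furthermore, $e\in IA$ and $I(1-e)=0$ imply
$e\ot(1-e)=0=(1-e)\ot e$ in $A\ot A$. Therefore $e\ot1=e\ot e=1\ot e$.
\end{proof}

The following decomposition is the key step. It may be compared with the
results on monomorphisms of Noetherian schemes in \cite{Fe}; here $A$ need
be neither commutative nor Noetherian.

\begin{proposition}\label{split}
Let $(k,\fm)$ be a complete Noetherian local ring and let $A$ satisfy
{\rm(F)}. Then there are an ideal $I$ of $k$ and an idempotent
$e\in B\cap\fm A$ such that $IA=eA$ and $A/IA$ is faithfully flat over
$k/I$.
\end{proposition}
\begin{proof}
If $\fm A=A$, take $I=k$ and $e=1$. So assume $\fm A\ne A$. For $n\ge1$,
let $I_n$ be the kernel of $k\to A/\fm^nA$. Then
$\fm^n\subset I_n\subset\fm$ and $I_nA=\fm^nA$. By \ref{condF} and
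Lemma \ref{artin},
\begin{equation}\label{E.n}
A/I_nA\ \text{ is faithfully flat over }\ k/I_n .
\end{equation}
Put $I=\bigcap_nI_n$. Then
\begin{equation}\label{E.deep}
IA\subset\fm^nA\quad\text{for all }n\geq1 .
\end{equation}

(1) {\em We have $I_n=I+\fm^n$ for all $n$.} By (\ref{E.n}) for $n+1$, the
map
$$k/(I_{n+1}+\fm^n)\to A/(I_{n+1}+\fm^n)A=A/\fm^nA$$
is injective, that is, $I_n=I_{n+1}+\fm^n$. Starting from any $x_n\in I_n$,
we can therefore choose $x_{j+1}\in I_{j+1}$ with $x_{j+1}-x_j\in\fm^j$ for
$j\ge n$. As $k$ is complete, there is some $x\in k$ with $x-x_j\in\fm^j$
for all $j\ge n$. Then $x\in I$ and $x_n\in I+\fm^n$.
\smallskip

(2) {\em $A/IA$ is faithfully flat over $k/I$.} Let $N$ be a finitely
generated $k/I$-module. By (1), $N/\fm^nN$ is a $k/I_n$-module, and so it
embeds in $(N/\fm^nN)\ot A$ by (\ref{E.n}). Hence the kernel of
$N\to N\ot A$ lies in $\bigcap_n\fm^nN$, which is zero by Krull's
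intersection theorem. Passing to direct limits, we see that $k/I\to A/IA$
is pure. Now apply Corollary \ref{pure-flat}.
\smallskip

(3) {\em We have $IA=\fm IA$.} By the Artin-Rees lemma, there is some
$n\ge1$ with $\fm^n\cap I\subset\fm I$. The submodule
$N=(\fm^n+\fm I)/\fm I$ of $k/\fm I$ is annihilated by $I$ and maps
injectively to $k/I$. So, by (2), the composite
$$N\ot A\longrightarrow A/\fm IA\longrightarrow A/IA$$
is injective. The first map has image $(\fm^nA+\fm IA)/\fm IA$. By
(\ref{E.deep}), this image contains $IA/\fm IA$, the kernel of the second
map. Thus $IA/\fm IA=0$.
\smallskip

(4) {\em We have $IA=I^2A$.} The descent datum $IA/I^2A$ is a quotient of
$(I/I^2)\ot A$ in $\Des(A/IA)$. By (2) and \ref{pure-des}, it is isomorphic
to $W\ot A$ for a quotient $W$ of the $k$-module $I/I^2$. Now (3) says that
$(W/\fm W)\ot A=0$. Since $\fm A\ne A$, this forces $W=\fm W$, and $W=0$ by
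Nakayama's lemma.
\smallskip

By Lemma \ref{idem}, $IA=eA$ for an idempotent $e\in B$, and $e\in\fm A$
because $I\subset\fm$.
\end{proof}

\section{Galois corings and comodules}

We call $k$ {\em locally Noetherian} if $k_\fm$ is Noetherian for every
maximal ideal $\fm$.

\begin{theorem}\label{coring}
Let $k$ be locally Noetherian and let $A$ be a $k$-algebra satisfying
{\rm(F)}. Then $A$ is flat over $B$ and $\ev_M$ is bijective for every
$M\in\Des(A)$.
\end{theorem}
\begin{proof}
Let $T$ be one of the following right $A$-modules:
\begin{itemize}
\item the kernel of $f\ot_BA$, for an injective map $f$ of $B$-modules;
\item the kernel or the cokernel of $\ev_M$, for some $M\in\Des(A)$.
\end{itemize}
We have to show that $T=0$. By \ref{condF}, for any flat commutative
$k$-algebra $k'$, the module $k'\ot T$ is of the same kind for the
$k'$-algebra $k'\ot A$.

Suppose $T\ne0$. After localising at a suitable maximal ideal we may assume
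that $k$ is Noetherian. Then the $k$-module $T$ has an associated prime
$\fp$, so $k/\fp$ embeds in $T$. Taking for $k'$ the completion of $k_\fp$,
we are reduced to the case where $(k,\fm)$ is a complete Noetherian local
ring and $T$ contains an element $t\ne0$ with $t\fm=0$.

Choose $I$ and $e$ as in Proposition \ref{split}. Since $e\in B$, every
$B$-module and every descent datum is the direct sum of its parts for $e$
and $1-e$, and $(-)^\co$ and $-\ot_BA$ respect these decompositions. Now
$A(1-e)\simeq A/IA$ is faithfully flat over $k/I$, and so
$B(1-e)\simeq(A/IA)^\co=k/I$ by \ref{pure-des}. Thus $A(1-e)$ is flat over
$B(1-e)$. Also $M(1-e)$ lies in $\Des(A/IA)$, and so $\ev_{M(1-e)}$ is
bijective, again by \ref{pure-des}. In each case we conclude that
$T(1-e)=0$. Hence
$$t=te\in t\,\fm A=0,$$
a contradiction.
\end{proof}

\begin{thm}\label{Gal-com}{\bf Galois comodules.} \em
Let $R$ be any ring, $\cC$ an $R$-coring, and $P$ a right $\cC$-comodule
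which is finitely generated and projective over $R$. Put $P^*=\Hom_R(P,R)$
and $E=\End_R(P)=P\ot_RP^*$. Consider a ring map $k\to\End^\cC(P)$ whose
image is central in $E$. It induces a morphism of corings
$$\mathrm{can}:P^*\ot P\to\cC,\quad
\varphi\ot p\mapsto\sum\varphi(p_0)p_1 .$$
Recall from \cite[Theorem 3.8]{CDV} that, if $\cC$ is flat as a left
$R$-module and $P$ is a generator in the category $\M^\cC$ of right
comodules, then $P$ is flat over $\End^\cC(P)$. In the converse direction
given there, flatness of $P$ is assumed along with the Galois condition.
Over a Noetherian base this assumption is redundant.
\end{thm}

\begin{theorem}\label{comodule}
In the situation of \ref{Gal-com}, assume that $k$ is locally Noetherian,
$\cC$ is flat as a left $R$-module, and $\mathrm{can}$ is bijective. Then
$P$ is a generator in $\M^\cC$ and is flat over $\End^\cC(P)$.
\end{theorem}
\begin{proof}
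Identify $\cC$ with $P^*\ot P$; the coaction of $P$ becomes
$p\mapsto1_E\ot p$. For $X\in\M_E$, put $\widetilde X=\Hom_E(P^*,X)$. Then
$\widetilde X\ot_RP^*\simeq\Hom_R(P,\widetilde X)\simeq X$, and so
$$X\ot E\simeq\widetilde X\ot_R\cC\ot_RP^*$$
naturally in $X$. The right hand side is left exact in $X$. Hence the
$k$-algebra $E$ satisfies (F).

For $(M,\rho)\in\M^\cC$, the map $\rho\ot_RP^*$ makes
$M\ot_RP^*=\Hom_R(P,M)$ an object of $\Des(E)$. An element $f$ of it is
coinvariant if and only if $\rho(f(p))=f\ot p$ for all $p\in P$, that is,
if and only if $f\in\Hom^\cC(P,M)$. Let $Z\in\M^\cC$ be the cokernel of the
evaluation $\Hom^\cC(P,M)\ot P\to M$. Theorem \ref{coring}, applied to $E$,
gives $Z\ot_RP^*=0$. Then $Z\ot_R\cC=0$, and $Z=0$ since its coaction is
injective. So $P$ is a generator, and flatness follows from \ref{Gal-com}.
\end{proof}

\section{Galois objects}

\begin{thm}\label{Gal-obj}{\bf Comodule algebras.} \em
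Let $H$ be a $k$-bialgebra and $A$ a right $H$-comodule algebra. From now
on, $\rho(a)=\sum a_0\ot a_1$ denotes an $H$-coaction, $(-)^\coH$ the
coinvariants, and $\M^H_A$ the category of relative Hopf modules. Consider
the left $A$-linear map
$$\gamma:A\ot A\to A\ot H,\quad a\ot b\mapsto\sum ab_0\ot b_1 .$$
As usual, $A$ is an {\em $H$-Galois extension} of $A^\coH$ if the induced
map $A\ot_{A^\coH}A\to A\ot H$ is bijective. Thus an $H$-Galois extension
of $k$ is a comodule algebra for which both $\gamma$ and $k\to A^\coH$ are
bijective.

For commutative $A$ and $H$, the {\em Galois objects} of
\cite[Section 6]{MW} are defined by bijectivity of $\gamma$ and
faithfulness of the functor $-\ot A$ on commutative $k$-algebras. Testing
on morphisms $k[X]\to R$, one sees that faithfulness means injectivity of
$R\to R\ot A$ for all commutative $k$-algebras $R$. The trivial extensions
$R=k\oplus N$ show that this is purity of $k\to A$. It would not suffice to
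ask for $A$ to have zero annihilator: for $k=H=\Z$ and
$A=\Z[1/2]\times\Z/2\Z$, the map $\gamma$ is bijective and $A$ is not flat
over $k$. Here $A^\coH=A$, so without purity it is flatness over the
coinvariants that one should expect.
\end{thm}

\begin{theorem}\label{main}
Let $H$ be a bialgebra which is flat over $k$, and let $A$ be a right
$H$-comodule algebra such that $\gamma:A\ot A\to A\ot H$ is bijective.
Suppose that
\begin{rlist}
\item $k$ is locally Noetherian, or
\item $k\to A$ is pure.
\end{rlist}
Then $A$ is flat over $A^\coH$, and $M^\coH\ot_{A^\coH}A\to M$ is bijective
for every $M\in\M^H_A$. Moreover, the following are equivalent, and they
hold in case {\rm(ii)}:
\begin{blist}
\item $A$ is faithfully flat over $k$;
\item $k\to A^\coH$ is bijective and $\fm A\ne A$ for every maximal ideal
$\fm$ of $k$;
\item $-\ot A:\M_k\to\M^H_A$ is an equivalence of categories.
\end{blist}
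\end{theorem}
\begin{proof}
The left $A$-module $A\ot H$ is flat, and so $A$ satisfies (F). Recall
(e.g. from \cite{BW}) that $A\ot H$ is an $A$-coring with right action
$(a\ot h)b=\sum ab_0\ot hb_1$, that its right comodules are the relative
Hopf modules, and that $\gamma$ is a morphism of corings preserving the
grouplike element $1\ot1$. Hence $\gamma$ identifies $\Des(A)$ with
$\M^H_A$ and $(-)^\co$ with $(-)^\coH$. The first assertion now follows
from Theorem \ref{coring} in case (i). In case (ii) it follows, together
with (a), from \ref{pure-des} and Corollary \ref{pure-flat}.

By \ref{pure-des}, (a) implies (b) and (c). The proof of Corollary
\ref{pure-flat} shows that (c) implies (a). If (b) holds, then $A$ is flat
over $k$ by the first assertion, and the condition $\fm A\neq A$ gives (a).
\end{proof}

For commutative $A$ and $H$, statement (a) in case (ii) is the concluding
theorem of \cite{MW}. As the proof shows, case (ii) in general is a direct
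consequence of \cite{CDV}; the new part is case (i). It applies, in
particular, to any bialgebra $H$ over a field $\F$: every $H$-Galois
extension $A$ of a central Noetherian subalgebra $k$ is flat, as one sees
by using the $k$-bialgebra $k\ot_\F H$.

Over many rings the condition $\fm A\ne A$ in (b) is automatic as well.

\begin{theorem}\label{depth}
For a Noetherian ring $k$, the following are equivalent:
\begin{blist}
\item $\depth k_\fm\le1$ for every maximal ideal $\fm$ of $k$;
\item for every flat $k$-bialgebra $H$, all $H$-Galois extensions of $k$
are faithfully flat;
\item for $H=k[t]$ with $t$ primitive, all commutative $H$-Galois
extensions of $k$ are faithfully flat.
\end{blist}
In particular, {\rm(b)} holds when $k$ has Krull dimension at most one.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $A$ be an $H$-Galois extension of $k$. By Theorem
\ref{main}, it is enough to exclude $\fm A=A$ for a maximal ideal $\fm$.
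Suppose this equality holds. For any $A$-module $X$, the $A$-module
$\Ext^i_k(k/\fm,X)$ is annihilated by $\fm$ and hence is zero. Now $k$
embeds in $A$, and $A/k$ embeds in $A\ot A$ by $a\mapsto1\ot a-a\ot1$.
Therefore $\Hom_k(k/\fm,k)=0$ and
$$\Ext^1_k(k/\fm,k)\simeq\Hom_k(k/\fm,A/k)=0 .$$
This means that $\depth k_\fm\ge2$, contrary to (a).

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). We use the familiar action of the additive group on
$SL_2$. If $\depth k_\fm\ge2$, then $\fm$ contains a $k$-regular sequence
$x,y$. Put
$$A=k[u,v]/(xv-yu-1),\qquad\rho(u)=u+xt,\quad\rho(v)=v+yt,$$
where $A\ot H=A[t]$. Then $\gamma$ is bijective, its inverse being the
$A$-algebra map with $t\mapsto v\ot u-u\ot v$. Since $xA+yA=A$, the algebra
$A$ is the equaliser of the two maps $A_x\times A_y\to A_{xy}$ between
localisations. Here $A_x=k_x[u]$ and $A_y=k_y[v]$ have coinvariants $k_x$
and $k_y$, respectively. So $A^\coH$ is the equaliser of the two maps
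$k_x\times k_y\to k_{xy}$, which is $k$ because $x,y$ is a regular
sequence. Thus $A$ is an $H$-Galois extension of $k$ with $\fm A=A$,
contrary to (c).
\end{proof}

\begin{thm}\label{noncentral}{\bf Noncommutative coinvariants.} \em
For the rest of this section, $k$ is arbitrary, $H$ is a flat Hopf algebra
with bijective antipode $S$, and $A$ is an $H$-Galois extension of
$B=A^\coH$, which need no longer be central or commutative. Tensor products
of comodules over $k$ carry the diagonal coaction unless they are called
cofree. We write ${}_A\M^H$ for the category of left $A$-modules $L$ with a
right $H$-coaction for which the action $A\ot L\to L$ is colinear. For a
left $B$-module $N$, we regard $A\ot_BN$ as an object of ${}_A\M^H$ by
means of the first factor. This applies in particular to $Q=A\ot_BA$.

The map
$$\gamma':Q\to A\ot H,\quad a\ot b\mapsto\sum a_0b\ot a_1,$$
is an isomorphism onto the cofree comodule $A\ot H$. Indeed, it is the
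Galois map followed by $a\ot h\mapsto\sum a_0\ot a_1S(h)$, which has the
inverse $a\ot h\mapsto\sum a_0\ot S^{-1}(h)a_1$. Consequently,
$A^{\rm op}$ is an $H^{\rm op}$-Galois extension of $B^{\rm op}$.
\end{thm}

The next lemma adapts the method of total integrals (\cite{Do},
\cite{Sch}). A total integral is not available here, and a direct limit
argument takes its place.

\begin{lemma}\label{lift}
Suppose that $B\to A$ is pure as a map of left $B$-modules. Then, for any
right $H$-comodule $V$ and any surjection $p:L\to L'$ in ${}_A\M^H$, the
map $(V\ot L)^\coH\to(V\ot L')^\coH$ is surjective.
\end{lemma}
\begin{proof}
For a right $H$-comodule $X$, put
$$\Phi(X)=\Coker\big((V\ot X\ot L)^\coH\to(V\ot X\ot L')^\coH\big).$$
This defines a functor which preserves direct limits. We have to show that
$\Phi(k)=0$.

The actions of $A$ on $L$ and $L'$ are colinear and commute with $p$. They
induce a left inverse of the map $\Phi(k)\to\Phi(A)$ given by the unit
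of $A$.

Write the left $B$-module $A/B$ as a direct limit of finitely presented
modules and pull back the pure exact sequence $0\to B\to A\to A/B\to0$ to
each of them. This presents $B\to A$ as a direct limit of split
monomorphisms $B\to A_i$ of left $B$-modules. So $A\to Q$,
$a\mapsto a\ot1$, is the direct limit of the split monomorphisms of
comodules $A\to A\ot_BA_i$. It follows that $\Phi(A)\to\Phi(Q)$ is
injective.

Thus $\Phi(k)\to\Phi(Q)$ is injective. On the other hand, $k\to Q$ factors
through the colinear map $H\to Q$, $h\mapsto\gamma'^{-1}(1\ot h)$. It
remains to see that $\Phi(H)=0$. The map
$$V\ot H\ot L\to(V\ot L)\ot H,\quad
v\ot h\ot l\mapsto\sum v_0\ot l_0\ot v_1hl_1,$$
is an isomorphism onto the cofree comodule, with inverse
$v\ot l\ot h\mapsto\sum v_0\ot S(v_1)hS^{-1}(l_1)\ot l_0$, and it is
natural in $L$. Hence $\Phi(H)\simeq\Coker(V\ot p)=0$.
\end{proof}

\begin{theorem}\label{one-sided}
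Let $H$ be a flat Hopf algebra with bijective antipode over any commutative
ring $k$. For an $H$-Galois extension $B\subset A$, the following are
equivalent:
\begin{blist}
\item $B\to A$ is pure as a map of left $B$-modules;
\item $B\to A$ is pure as a map of right $B$-modules;
\item $A$ is faithfully flat as a left $B$-module;
\item $A$ is faithfully flat as a right $B$-module.
\end{blist}
\end{theorem}
\begin{proof}
The implications (c)$\Rightarrow$(a) and (d)$\Rightarrow$(b) hold for any
ring extension. By the symmetry noted in \ref{noncentral}, it suffices to
deduce (b) and (c) from (a).
\smallskip

(a)$\Rightarrow$(b). As $H$ is flat, kernels and cokernels in ${}_A\M^H$
are those of the underlying modules. By Lemma \ref{lift} with $V=k$, the
functor $(-)^\coH$ is exact on this category. So
$N\mapsto(A\ot_BN)^\coH$ is right exact and preserves direct sums. The
natural map $N\to(A\ot_BN)^\coH$ is bijective for $N=B$, and hence for all
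left $B$-modules $N$. In particular, $N\to A\ot_BN$ is injective.
\smallskip

(a)$\Rightarrow$(c). We first show that $M=M^\coH A$ for all $M\in\M^H_A$.
For $m\in M$, the element
$$z=\sum m_0\ot\gamma'^{-1}(1\ot S(m_1))\in M\ot Q$$
is coinvariant. Since the multiplication $Q\to A$ equals
$(A\ot\varepsilon)\gamma'$, the map $M\ot Q\to M$,
$m'\ot a\ot b\mapsto m'ab$, takes $z$ to $m$. Choose a surjection
$\pi:F\to A$ from a free left $B$-module with basis $(f_j)$. By Lemma
\ref{lift}, $z$ lifts to a coinvariant element of $M\ot A\ot_BF$. This has
the form $\sum_jz_j\ot f_j$ with $z_j\in(M\ot A)^\coH$. The action
$M\ot A\to M$ is colinear, so it takes $z_j$ to some $y_j\in M^\coH$, and
$m=\sum_jy_j\pi(f_j)$.

Next, $(N\ot_BA)^\coH=N\ot1$ for any right $B$-module $N$ (compare
\cite[Proposition 2.3]{CDV}). Indeed, if $x=\sum_in_i\ot a_i$ is
coinvariant, then bijectivity of the Galois map gives
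$x\ot1=\sum_in_i\ot1\ot a_i$ in $N\ot_BA\ot_BA$. So the class $\bar x$ of
$x$ in $C=\Coker(N\to N\ot_BA)$ satisfies $\bar x\ot1=0$ in $C\ot_BA$, and
$\bar x=0$ by (a).

Now let $N\subset N'$ be right $B$-modules. Since $H$ is flat, the kernel
$K$ of $N\ot_BA\to N'\ot_BA$ lies in $\M^H_A$. We have
$K^\coH\subset N\ot1$, and $N\to N'\to N'\ot_BA$ is injective by (a). Hence
$K^\coH=0$ and $K=K^\coH A=0$. Thus $A$ is a flat left $B$-module, and it
is faithfully flat by (a).
\end{proof}

When $A$ is a relative injective comodule, faithful flatness is due to
Schneider \cite[Theorem 3.5]{Sch}, and over a field Theorem
\ref{one-sided} can be reduced to that case. In contrast to Theorem
\ref{coring}, it does not follow from flatness of the coring alone. Indeed,
Skryabin \cite{Sk} constructs Hopf algebras $A$ with bijective antipode
which are not flat over a finite dimensional Hopf subalgebra $B$, although
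$B\to A$ splits on either side and $A\ot_BA$ is free over $A$.

\section{Non-flat Galois extensions}

Let $\F$ be any field. We first show that Theorem \ref{main} fails when
both (i) and (ii) are omitted, even if its condition (b) holds and all
algebras are commutative.

\begin{theorem}\label{ex1}
Let $k=\bigcup_n\F[x,y^{1/2^n}]$ and let $H=k[t]$ with $t$ primitive. There
is a commutative domain $A$ which is an $H$-Galois extension of $k$, has a
prime ideal over every prime ideal of $k$, and is not flat over $k$.
\end{theorem}
\begin{proof}
We glue a localisation of $k$ to a non-flat ring epimorphism $k\to R_2$
(for such epimorphisms in general, see \cite{La}). Let $L$ be the group
algebra over $\F$ with basis $x^ay^b$, where $a\in\Z$ and $b\in\Z[1/2]$.
Consider the subalgebras
\begin{itemize}
\item $R_1$, spanned by the monomials with $a\ge0$;
\item $R_2$, spanned by the monomials with $b>0$ and the $x^a$ with
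$a\ge0$.
\end{itemize}
Then
$$R_1=k[1/y],\qquad R_1\cap R_2=k,\qquad R_1[1/x]=R_2[1/y]=L .$$
Put $R_{ii}=R_i$ and $R_{12}=R_{21}=L$. Multiplication induces isomorphisms
\begin{equation}\label{E.R}
R_i\ot R_j\simeq R_{ij} .
\end{equation}
This is clear if $i=1$ or $j=1$, since $R_1\ot-$ is localisation at $y$.
For $i=j=2$ it suffices to show that $z\ot1=1\ot z$ for each monomial
$z\in R_2$ outside $k$. Write $z=x^{-a}y^{2b}$ with $a,b>0$, and put
$s=x^{-a}y^b\in R_2$. Then
$$z\ot1=s\ot y^b=s\ot x^as=y^b\ot s=1\ot z .$$

(1) {\em The comodule algebra.} In the polynomial ring $L[w]$, put
$$w_1=w+\frac1{xy},\qquad w_2=w,\qquad A=R_1[w_1]\cap R_2[w_2].$$
The $L$-algebra map $\rho:L[w]\to L[w][t]$, $w\mapsto w+t$, takes
$R_i[w_i]$ into $R_i[w_i][t]$, and hence $A$ into $A[t]=A\ot H$. So $A$ is
an $H$-comodule algebra, and
$$A^\coH=A\cap L=R_1\cap R_2=k .$$
The elements
$$f_1=y,\qquad f_2=xyw_1=1+xyw_2,\qquad u=xw_1-y^{-1}=xw_2$$
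belong to $A$ and satisfy $f_2-uf_1=1$. Inverting $f_1$ in $R_2[w_2]$
inverts $y$, and inverting $f_2$ in $R_1[w_1]$ inverts $x$. So
$R_j[w_j][1/f_i]=L[w][1/f_i]$ for $j\ne i$. As localisation commutes with
finite intersections, we obtain
\begin{equation}\label{E.chart}
A[1/f_i]=R_i[w_i][1/f_i],\qquad i=1,2 .
\end{equation}

(2) {\em The map $\gamma$ is bijective.} It is a morphism of commutative
rings, and the elements $f_i\ot f_j$ generate the unit ideal of $A\ot A$.
So we may check bijectivity after inverting $f_i\ot f_j$ in the source and
its image $g=f_i\rho(f_j)$ in the target. By (\ref{E.R}) and
(\ref{E.chart}), the source becomes a localisation of the polynomial ring
$R_{ij}[w_i\ot1,1\ot w_j]$, and the target becomes $R_i[w_i,t][1/g]$. Since
$\rho(f_1)=y$ and $\rho(f_2)=xy(w_1+t)$, the latter ring equals
$R_{ij}[w_i,t][1/g]$. The localised map is therefore obtained by inverting
$f_i\ot f_j$ in the $R_{ij}$-algebra map
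$$R_{ij}[w_i\ot1,1\ot w_j]\to R_{ij}[w_i,t],\qquad
w_i\ot1\mapsto w_i,\quad1\ot w_j\mapsto w_j+t .$$
This is an isomorphism because $w_j-w_i\in R_{ij}$.
\smallskip

(3) {\em Every prime ideal of $k$ lifts to $A$.} For primes not containing
$y$ this follows from $A[1/y]=k[1/y][w_1]$. Sending $w$ and all monomials
with $b>0$ to zero defines a ring map $A\subset R_2[w]\to\F[x]$. Its
restriction to $k$ is the quotient map by the radical of $yk$, and so the
primes containing $y$ lift as well.
\smallskip

(4) {\em $A$ is not flat.} The substitution $w\mapsto0$ takes $f_2$ to $1$.
So, by (\ref{E.chart}), $R_2$ is a direct summand of the $k$-module
$A[1/f_2]$, and flatness of $A$ would imply flatness of $R_2$. But
multiplication by $y$ is injective on $k/xk$ and is zero on
$(k/xk)\ot R_2=R_2/xR_2\simeq\F$.
\end{proof}

Finally, purity in Theorem \ref{one-sided} cannot be traded for a chain
condition on $B$. The following example arises by pulling back Beilinson's
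tilting bundle $\mathcal O\oplus\mathcal O(1)$ (see \cite{Be}) from the
projective line to $SL_2$.

\begin{theorem}\label{ex2}
Over $k=\F$, there are a finitely generated commutative Hopf algebra $H$
and an $H$-Galois extension $B\subset A$ with $\dim_\F B=4$, such that $A$
is neither left nor right flat over $B$.
\end{theorem}
\begin{proof}
Let $R=\F[a,b,c,d]/(ad-bc-1)$ be the coordinate Hopf algebra of $SL_2$,
with generic matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so that
$$\Delta(a)=a\ot a+b\ot c,\qquad\Delta(c)=c\ot a+d\ot c .$$
Then $R$ is a right comodule algebra over the Hopf algebra $H=R/cR$ of the
upper triangular subgroup, and the class $t$ of $a$ in $H$ is grouplike.
The elements $r\in R$ with $\rho(r)=r\ot t^n$ are the global sections of
$\mathcal O(n)$ on the projective line, that is, the forms of degree $n$ in
$a,c$; for $n<0$ there is only zero.

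Let $A$ be the algebra of $2\times2$ matrices over $R$, with matrix units
$E_{ij}$ and coaction
$$\rho(rE_{ij})=\sum r_0E_{ij}\ot r_1t^{i-j}.$$
This is an $H$-comodule algebra with coinvariants
$$B=\begin{pmatrix}\F&\F a+\F c\\0&\F\end{pmatrix}.$$

The space $A\ot_BA$ is the direct sum of the $R\ot R$-modules
$X_{ij}=E_{ii}A\ot_BAE_{jj}$. Such a module is generated by
$\xi_l=E_{il}\ot E_{lj}$, $l=1,2$, with the defining relations
$$(a\ot1)\xi_2=(1\ot a)\xi_1,\qquad(c\ot1)\xi_2=(1\ot c)\xi_1 .$$
Multiplying this system by the invertible matrix
$\left(\begin{smallmatrix}d&-b\\-c&a\end{smallmatrix}\right)$ over $R\ot1$
turns it into
$$\xi_2=(d\ot a-b\ot c)\xi_1,\qquad(a\ot c-c\ot a)\xi_1=0 .$$
So $X_{ij}\simeq(R\ot R)/(a\ot c-c\ot a)$ with generator $\xi_1$. The
Galois map takes $(r\ot s)\xi_1$ to $\sum rs_0E_{ij}\ot s_1t^{1-j}$. Now
$t$ is invertible, and the algebra automorphism
$r\ot s\mapsto(r\ot1)\Delta(s)$ of $R\ot R$ takes $a\ot c-c\ot a$ to
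$1\ot c$. Hence $X_{ij}$ is mapped bijectively onto $RE_{ij}\ot H$, and
$B\subset A$ is an $H$-Galois extension.

As a right $B$-module, the ideal $J=(\F a+\F c)E_{12}$ is a direct sum of
two copies of $E_{22}B$. The map $J\ot_BA\to A$ is thus identified with
$$(E_{22}A)^2\to A,\quad(p,q)\mapsto aE_{12}p+cE_{12}q,$$
which annihilates $(cE_{22},-aE_{22})$. Likewise, $A\ot_BJ\to A$ is the map
$(AE_{11})^2\to A$, $(p,q)\mapsto paE_{12}+qcE_{12}$, which annihilates
$(cE_{11},-aE_{11})$. So $A$ is not flat over $B$ on either side.
\end{proof}

\end{document}
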